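# A short proof of conservation for Ramsey's theorem for pairs over well-foundedness axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Houérou, Levy Patey and Yokoyama proved that $\mathsf{RT}^2_2+\mathsf{WKL}$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf{B}\Sigma^0_2+\mathsf{WF}(\epsilon_0)$ and over a family of related theories. We give a short proof of their theorems at full strength. It does not decompose $\mathsf{RT}^2_2$ or use monotone enumerations. Its combinatorial core is the choice of a finite cover of least ordinal weight.

## 1. Introduction

$\mathsf{RT}^2_2$ says that every 2-coloring of pairs has an infinite homogeneous set. $\mathsf{WF}(\alpha)$ says that there is no infinite descending sequence of ordinals below $\alpha$. Put $\omega_0=\omega$ and $\omega_{k+1}=\omega^{\omega_k}$. The following combines the two main theorems of [10].

**Theorem 1** (Le Houérou, Levy Patey, Yokoyama). *Let $n\ge2$ and let $T_n$ be $\mathsf{B}\Sigma^0_n$ or $\mathsf{I}\Sigma^0_n$. Let $\Gamma$ be either $\mathsf{WF}(\epsilon_0)$ or the scheme $\{\mathsf{WF}(\omega_k):k\in\mathbb N\}$. Then $\mathsf{RCA}_0+T_n+\Gamma+\mathsf{WKL}+\mathsf{RT}^2_2$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+T_n+\Gamma$.*

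### Previous results

Cholak, Jockusch and Slaman [2] proved that $\mathsf{RT}^2_2$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf{I}\Sigma^0_2$. Chong, Slaman and Yang [3] showed that it does not imply $\mathsf{I}\Sigma^0_2$. They used the bounded monotone enumeration principle $\mathsf{BME}$, which Kreuzer and Yokoyama [9] identified with the scheme $\{\mathsf{WF}(\omega_k)\}$. Kołodziejczyk and Yokoyama [8] obtained $\Pi^0_4$-conservation over $\mathsf{RCA}_0+\mathsf{B}\Sigma^0_2+\mathsf{BME}$, which Theorem 1 strengthens.

The proof in [10] is the only proof of Theorem 1 that I know of. Two later results are closely related.

- Ikari and Yokoyama [7] simplified the conservation proofs over $\mathsf{I}\Sigma^0_2$ and $\mathsf{B}\Sigma^0_3$. Their constructions use at least $\mathsf{I}\Sigma^0_2$.
- As reported by Patey [11], Hwang proved in 2026 that $\mathsf{RT}^2_2$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf{B}\Sigma^0_2$. Theorem 1 is not a direct consequence of that statement, because $\Gamma$ quantifies over sets and must hold for the added sets too. I have not seen Hwang's manuscript and do not use the result.

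### What is new

The contribution is the proof, which rests on three simplifications.

1. **One requirement.** Making a single ordinal rank constant makes the solution infinite, controls its jump and preserves well-foundedness (Lemma 2).
2. **One extremal choice.** For an arbitrary coloring, a cover of least weight meets this requirement (Lemma 5). The principles $\mathsf{COH}$, $\mathsf{SEM}$, $\mathsf{SADS}$ and $\mathsf{BME}$ are not needed.
3. **One ambient model.** All jumps stay in a model chosen at the start, so $T_n$ is preserved automatically.

| | Proof in [10] | This proof |
|---|---|---|
| Forcing notions | four | two |
| Generic constructions | four, each with three or five types of stage | one, with one type of stage |
| Combinatorial core | enumerated trees for $\mathsf{SEM}$, split-pair trees for $\mathsf{SADS}$ | one minimal cover |
| Hypothesis used to keep $\mathsf{WF}(\alpha)$ when adding a homogeneous set | $\mathsf{WF}$ four exponentials above $\alpha$ | $\mathsf{WF}(\omega^\alpha)$ |

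Several ingredients are borrowed. Mathias forcing, the compactness argument over 2-partitions, and first-jump control follow [12] and [2]. Blocking requirements by natural sums, and weights of the form $\sum\omega^{\mathrm{rank}}$, appear in [10]. Proposition 3 is a version of the Jockusch–Soare low basis theorem, and is proved in [10] by a longer argument. No lemma of [10] is assumed.

## 2. Setting

Throughout, $M$ is a countable model of $\mathsf{I}\Sigma_1$. *Finite* means coded in $M$, and *infinite* means unbounded in $M$. Definitions may use number parameters. A set is *$Y$-computable* if it is $\Delta_1(Y)$-definable, and $M[Y]$ is $M$ together with the $Y$-computable sets.

$\mathsf{WKL}_0^*$ is $\mathsf{WKL}_0$ with $\Sigma^0_1$-induction replaced by $\Delta^0_0$-induction and exponentiation. It proves $\mathsf{B}\Sigma^0_1$ [14]. We write $T_{n-1}$ for the scheme of the same kind as $T_n$, one level lower.

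We quote two classical facts about weak König's lemma. Both are also used in [10], and neither involves Ramsey's theorem or ordinals.

**Fact A.** *If $M[A]\models\mathsf{RCA}_0+T_n$ with $n\ge2$, there is a model $(M,\mathcal P)\models\mathsf{WKL}_0^*+T_{n-1}$ such that $\mathcal P$ contains every $\Sigma_1(A)$ set.*

This is the usual extension theorem for $\mathsf{WKL}$, applied to $M[A']$. It is due to Simpson and Smith [14] for $\mathsf{B}\Sigma^0_1$, to Harrington for $\mathsf{I}\Sigma^0_1$, and to Hájek [5] for the higher levels. See [1, §§2.1 and 3].

**Fact B.** *If $M[Y]\models\mathsf{RCA}_0$, there is an infinite $Y$-computable binary tree with the following property. Every path $S$ with $M[S\oplus Y]\models\mathsf{RCA}_0$ codes a sequence of sets $(S_e)_{e\in M}$ that includes $Y$ and forms, over $M$, a model of $\mathsf{WKL}_0$.*

This is the formalized construction of a Scott set. See [13, §VIII.2], [4, Lemma 3.2] or [7, §2.3].

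**Ordinals.** Ordinals are $M$'s codes for Cantor normal forms below $\epsilon_0$ [6, §II.3]. The natural sum $\#$ merges the terms of two normal forms. Provably in $\mathsf{I}\Sigma_1$, it is associative, commutative and strictly increasing in each argument, and

> **(1)** a finite natural sum of ordinals below $\omega^\gamma$ is below $\omega^\gamma$.

From now on $\alpha$ denotes either $\epsilon_0$ or some $\omega_d$ with $d\in M$, and $\omega^{\epsilon_0}=\epsilon_0$. Thus $\omega^\alpha$ has the same form, and the ordinals below $\alpha$ are closed under finite natural sums.

**Good sets.** Fix a model $(M,\mathcal P)\models\mathsf{WKL}_0^*$. It will be specified in Section 6. Call $Y\subseteq M$ *tame* if every $\Sigma_1(Y)$ set belongs to $\mathcal P$.

If $Y$ is tame, the innermost quantifier of a $\Sigma_{m+1}(Y)$ formula can be absorbed into a set parameter. This gives a $\Sigma^0_m$ formula over $(M,\mathcal P)$. Hence:

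> **(2)** If $Y$ is tame, then $M[Y]\models\mathsf{RCA}_0+\mathsf{B}\Sigma^0_2$. If also $(M,\mathcal P)\models T_{n-1}$, then $M[Y]\models T_n$.

Call $Y$ *$\alpha$-good* if it is tame and $M[Y]\models\mathsf{WF}(\alpha)$.

> **(3)** If $Y$ is $\alpha$-good, every nonempty $\Sigma_1(Y)$ set of ordinals below $\alpha$ has a least element.

Otherwise, searching repeatedly for a smaller element would define a descending sequence by primitive recursion in $M[Y]$.

## 3. The generic construction

Fix $\alpha$ and a tame set $Y$. For a binary string $\sigma$, let $W_e^\sigma$ be the finite set enumerated by program $e$ in $|\sigma|$ steps with oracle $\sigma\oplus Y$. It grows as $\sigma$ is extended. For $G\in\mathcal P$, the normal form theorem says that the sets $W_e^G=\bigcup_{\sigma\prec G}W_e^\sigma$ are exactly the $\Sigma_1(G\oplus Y)$ sets.

For $k\in M$, the *rank* $r_k(\sigma)<\alpha$ is the natural sum of the following terms:

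- **(a)** the number $\max(k-|\sigma|,0)$;
- **(b)** for each $e<k$, the number of $x<k$ with $x\notin W_e^\sigma$;
- **(c)** for each $e<k$ and each $\beta<\alpha$ with code below $k$, the least ordinal in $W_e^\sigma\cup\{\beta\}$.

The rank is $Y$-computable, uniformly in $k$. No term increases when $\sigma$ is extended. So $\sigma\preceq\tau$ implies $r_k(\tau)\le r_k(\sigma)$, with equality only if every term is unchanged.

A *forcing* consists of a nonempty set $Q\in\mathcal P$ of *conditions*, and two sets of strings $[c]_0,[c]_1$ for each $c$, subject to the following.

- The relation $\tau\in[c]_i$ is computable from a tame set $Z$ that computes $Y$.
- For $c\in Q$, each $[c]_i$ contains arbitrarily long strings. It also has a member, its *root*, which all its members extend.

A condition $c'$ *extends* $c$ if $[c']_i\subseteq[c]_i$ for both $i$. A condition $c$ *freezes $r_k$ on side $i$* if $r_k$ is constant on $[c]_i$. Inclusion, constancy of $r_k$, and being the root are $\Pi_1(Z)$ properties, so these relations belong to $\mathcal P$.

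**Lemma 2.** *Suppose that for every $k$, every condition has an extension that freezes $r_k$ on some side. Then there are $i<2$ and $G\subseteq M$ such that $G\oplus Y$ is $\alpha$-good, and arbitrarily long initial segments of $G$ are roots of sets $[c]_i$ with $c\in Q$.*

*Proof.* Work in $(M,\mathcal P)$. Let $D$ be the set of codes $\langle c,k,i\rangle$ such that $c\in Q$ freezes $r_k$ on side $i$. For $t=\langle c,k,i\rangle\in D$, let $h(t)$ be the least $\langle c',k',i'\rangle\in D$ such that $c'$ extends $c$ and $k'>t$. Then $h\in\mathcal P$ and $h(t)\ge k'>t$.

Fix $t_0\in D$. Let $O$ be the set of last entries of finite sequences $t_0,h(t_0),h(h(t_0)),\dots$. Such a sequence is increasing, so if it ends in $t$ it is coded by a subset of $[0,t]$. Membership in $O$ therefore needs only an exponentially bounded search, and $O\in\mathcal P$.

Since $O$ is closed under $h$, it has no maximum. By $\Delta^0_0$-induction it is unbounded, and so are the numbers $k$ occurring in it. Also by $\Delta^0_0$-induction, any two of the sequences are comparable, and later conditions in $O$ extend earlier ones. We do not need $h^j(t_0)$ to exist for every $j\in M$.

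The union of two bounded sets is bounded. So we can fix $i$ such that triples $\langle c,k,i\rangle$ occur in $O$ with arbitrarily large $k$. For each triple in $O$ with this $i$, every term of $r_k$ is constant on $[c]_i$. By (a), the root of $[c]_i$ has length at least $k$. These roots form a chain, so their union is a set $G$, and $G\in\mathcal P$ by $\Delta^0_1$-comprehension.

Let $\langle c,k,i\rangle\in O$ and let $\sigma$ be the root of $[c]_i$. All later roots lie in $[c]_i$. Hence *no term of $r_k$ changes along $G$ after $\sigma$*.

By (b), for $e,x<k$ we have $x\in W_e^G$ if and only if $x\in W_e^\sigma$. We can thus decide $W_e^G$ by searching $O$ for a triple with side $i$ and large enough $k$. So $W_e^G\in\mathcal P$ for every $e$, and $G\oplus Y$ is tame.

Finally, suppose $M[G\oplus Y]$ has an infinite descending sequence below $\alpha$, with range $W_e^G$ and first entry $\beta$. Take a triple as above with $k$ larger than $e$ and the code of $\beta$. At $\sigma$, the term (c) for $e,\beta$ is an entry of the sequence. The next entry is smaller and is enumerated later along $G$. So this term changes, a contradiction. ∎

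## 4. Adding a path

**Proposition 3.** *If $Y$ is $\alpha$-good, every infinite $Y$-computable binary tree $V$ has a path $G$ such that $G\oplus Y$ is $\alpha$-good.*

*Proof.* For a string $\sigma$ and a finite set $L$ of pairs $(k,\gamma)$, put
$$[\sigma,L]=\{\tau\in V:\ \sigma\preceq\tau,\text{ and }r_k(\tau)\ge\gamma\text{ for all }(k,\gamma)\in L\}.$$
This set is closed under prefixes of length at least $|\sigma|$. Call $(\sigma,L)$ a condition if $[\sigma,L]$ has strings of every length $\ell\ge|\sigma|$, which is a $\Pi_1(Y)$ property. Using $[\sigma,L]$ on both sides gives a forcing.

Given a condition $(\sigma,L)$ and $k$, put
$$\gamma_\ell=\max\{r_k(\tau):\tau\in[\sigma,L],\ |\tau|=\ell\}\qquad(\ell\ge|\sigma|).$$
By (3), choose $\ell$ with $\gamma_\ell$ least, and let $L'=L\cup\{(k,\gamma_\ell)\}$. By minimality, $(\sigma,L')$ is a condition. By $\Sigma_1(Y)$-collection, so is $(\tau,L')$ for some $\tau\in[\sigma,L']$ of length $\ell$. Every $\rho\in[\tau,L']$ satisfies
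$$\gamma_\ell\le r_k(\rho)\le r_k(\tau)\le\gamma_\ell.$$
So $(\tau,L')$ is an extension that freezes $r_k$, and Lemma 2 gives the path. ∎

## 5. Adding a homogeneous set

**Proposition 4.** *If $Y$ is $\omega^\alpha$-good, every $Y$-computable $f:[M]^2\to2$ has an infinite homogeneous set $G$ such that $G\oplus Y$ is $\alpha$-good.*

The proof occupies this section. By Fact B, and Proposition 3 for $\omega^\alpha$, there is an $\omega^\alpha$-good set $S$ coding a model of $\mathsf{WKL}_0$ that contains $Y$. Call the sets $S_e$ of this model *columns*. Below, $r_k$ is the rank defined from $Y$ and $\alpha$.

### Large columns

Consider the binary strings $\rho$ for which some $y>|\rho|$ satisfies $\rho(e)=S_e(y)$ for all $e<|\rho|$. They form an infinite tree. It is $\Sigma_1(S)$, so it lies in $\mathcal P$ and has a path $U\in\mathcal P$. Thus:

> **(4)** For every $b$ there is $y>b$ such that, for all $e<b$, $y\in S_e$ if and only if $e\in U$.

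Call $S_e$ *large* if $e\in U$. By (4), this does not depend on the index, $M$ is large, and large columns are infinite. Moreover:

> **(5)** Let $X$ be large, and let $(X_j)_{j<\ell}$ be a uniformly $S$-computable finite family of columns. If $X\setminus\bigcup_jX_j$ is bounded, then some $X_j$ is large.

Indeed, the relation $S_e=X_j$ is $\Pi_1(S)$. By $\mathsf{B}\Sigma^0_2$ there is $b$ such that $X$ and every $X_j$ have indices below $b$. Enlarge $b$ to bound $X\setminus\bigcup_jX_j$, and take $y$ from (4). Then $y\in X$, so $y$ lies in some $X_j$, and that $X_j$ is large.

### Conditions

A *stem* is a pair $p=(p_0,p_1)$ of finite sets, with $p_i$ homogeneous for color $i$. A finite or infinite binary sequence $g$ *fits* $p$ if, for both $i$, it is defined and equal to $i$ on $p_i$. Let $f_y$ be the string $f(0,y)\cdots f(y-1,y)$.

A *condition* is a pair $(p,X)$, where $p$ is a stem, $X$ is a large column given by an index, and $f_y$ fits $p$ for every $y\in X$. In particular $X$ lies above $p_0\cup p_1$. Put
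$$[p,X]_i=\{F\text{ finite}:\ p_i\subseteq F\subseteq p_i\cup X,\ F\text{ is homogeneous for color }i\}.$$
Here a finite set is identified with its characteristic string up to the last 1, and $\emptyset$ with the empty string.

This is a forcing, with $Z=S$. The set of conditions is defined from $U$ and a $\Pi_1(S)$ formula, so it is in $\mathcal P$. It contains $((\emptyset,\emptyset),M)$. The set $[p,X]_i$ has root $p_i$ and contains $p_i\cup\{y\}$ for every $y\in X$.

### Covers

A stem $q$ is *allowed by* $(p,X)$ if $q_i\in[p,X]_i$ for both $i$. Write $X_q=\{y\in X:f_y\text{ fits }q\}$. This is a column.

A finite set $C$ of stems *covers* $p$ if every sufficiently long string that fits $p$ fits a member of $C$. This is decidable, since it suffices to check any one length exceeding all numbers in $p$ and $C$. We need two observations.

> **(6)** Let $(p,X)$ be a condition, and let $C$ be a finite set of allowed stems that covers $p$. Then $(q,X_q)$ is a condition extending $(p,X)$ for some $q\in C$.

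For every sufficiently large $y\in X$, the string $f_y$ fits some $q\in C$. So some $X_q$ is large by (5). The inclusions $[q,X_q]_i\subseteq[p,X]_i$ hold because $q$ is allowed.

> **(7)** Let a set $R$ of stems be a column, and suppose that no finite subset of $R$ covers the stem $q$. Then some column $g:M\to2$ fits $q$ and fits no member of $R$.

Take any $\ell$ exceeding the numbers in $q$. The members of $R$ that use only numbers below $\ell$ do not cover $q$. So some string of length $\ell$ fits $q$ and no member of $R$. These strings and their prefixes form an infinite $R$-computable tree, and $\mathsf{WKL}$ among the columns gives $g$.

### The key lemma

**Lemma 5.** *For every $k$, every condition $(p,X)$ has an extension that freezes $r_k$ on some side.*

*Proof.* For a stem $q$, put $\|q\|=r_k(q_0)\mathbin{\#}r_k(q_1)<\alpha$. The *weight* $w(C)$ of a finite set $C$ of stems is the natural sum of the ordinals $\omega^{\|q\|}$ for $q\in C$. It is below $\omega^\alpha$.

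Consider the finite sets of stems allowed by $(p,X)$ that cover $p$. One of them is $\{p\}$, and their weights form a $\Sigma_1(S)$ set. By (3), choose such a cover $C$ **of least weight**. By (6), choose $q\in C$ such that $(q,X_q)$ is a condition extending $(p,X)$.

Let $R$ be the set of stems $q'$ allowed by $(q,X_q)$ with $\|q'\|<\|q\|$. It is computable from $X\oplus Y$, so it is a column.

No finite $C'\subseteq R$ covers $q$. Otherwise $(C\setminus\{q\})\cup C'$ would be a cover of $p$ by stems allowed by $(p,X)$. It would weigh less than $C$, because $w(C')<\omega^{\|q\|}$ by (1).

By (7), some column $g$ fits $q$ and no member of $R$. By (5), there is $i<2$ such that
$$X^*=\{y\in X_q:g(y)=i\}$$
is large. Then $(q,X^*)$ is a condition extending $(p,X)$.

Let $F\in[q,X^*]_i$, and let $q'$ be $q$ with $q_i$ replaced by $F$. Then $q'$ is allowed by $(q,X_q)$, and $g$ fits $q'$. So $q'\notin R$, which means $\|q'\|\ge\|q\|$. Hence $r_k(F)\ge r_k(q_i)$. Since $F$ extends $q_i$, equality holds. Thus $(q,X^*)$ freezes $r_k$ on side $i$. ∎

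Lemma 2 now gives $i$ and $G$ with $G\oplus Y$ $\alpha$-good. Arbitrarily long initial segments of $G$ end in 1 and are homogeneous for color $i$. So $G$ is infinite and homogeneous. This proves Proposition 4. ∎

## 6. Proof of Theorem 1

Suppose that $\mathsf{RCA}_0+T_n+\Gamma$ does not prove $\forall X\,\varphi(X)$, where $\varphi$ is arithmetical. Take a countable model of this theory, with first-order part $M$ and a set $A$ satisfying $\neg\varphi(A)$. Define $\alpha_s$ for standard $s$ as follows.

- If $\Gamma$ is $\mathsf{WF}(\epsilon_0)$, put $\alpha_s=\epsilon_0$.
- If $\Gamma$ is the scheme, compactness lets us choose the model to satisfy $\mathsf{WF}(\omega_d)$ for some nonstandard $d$. Put $\alpha_s=\omega_{d-s}$.

In both cases $\alpha_s=\omega^{\alpha_{s+1}}\ge\alpha_{s+1}$, and $\mathsf{WF}(\alpha_s)$ implies $\Gamma$.

Take $(M,\mathcal P)$ from Fact A. Then $Y_0=A$ is $\alpha_0$-good. Suppose $Y_s$ is $\alpha_s$-good, and we are given a $Y_s$-computable infinite binary tree or 2-coloring of pairs. Proposition 3 or 4 gives a solution $G$ such that $Y_{s+1}=G\oplus Y_s$ is $\alpha_{s+1}$-good. Each $M[Y_s]$ is countable, so we can arrange that every tree and coloring that appears is treated at some step.

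By (2), each $M[Y_s]$ satisfies $\mathsf{RCA}_0+T_n+\Gamma$. So does the union of this increasing chain, because finitely many set parameters always lie in a single $M[Y_s]$. The union also satisfies $\mathsf{WKL}$, $\mathsf{RT}^2_2$ and $\neg\varphi(A)$. Hence the extended theory does not prove $\forall X\,\varphi(X)$. ∎

## 7. Complement: integer ranks

This section is not needed for Theorem 1. It shows that the same framework gives Hwang's theorem when the extremal choice in Lemma 5 is changed. I claim no priority for this argument.

Take $\alpha=\omega$. Then $\alpha$-good just means tame, and ranks are numbers. If $Y$ is merely tame, Proposition 3 still gives a tame $S$. All of Section 5 then goes through except the proof of Lemma 5, which we replace as follows.

Let $E\subseteq X$ be finite or a column. Define $[p,E]_i$ as before, and let $m_i(E)$ be the least value of $r_k$ on it. Put
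$$a(E)=\|p\|-m_0(E)-m_1(E)\ge0.$$
The *cost* of a partition into $\ell$ possibly empty parts $E_j$ is $\sum_j3^{a(E_j)}$, which is at least $\ell$.

Consider finite partitions of $X$ coded by columns. By $\mathsf{I}\Sigma_1(S)$, each has a well-defined cost, equal to the largest cost of its restrictions to the sets $X\cap[0,b)$. By $\mathsf{WKL}$, one of cost at most $v$ exists if and only if, for some $\ell\le v$, every $X\cap[0,b)$ has a partition into $\ell$ parts of cost at most $v$. This is a $\Pi_1(S)$ property of $v$, so there is a partition of least cost. By (5) it has a large part $E$.

Let $R$ be the column consisting of the stems $q$ allowed by $(p,E)$ such that $r_k(q_i)=m_i(E)$ for some $i$. Let $g$ be any column that fits $p$, and put $E^i=\{y\in E:g(y)=i\}$. If $a(E^i)<a(E)$ for both $i$, splitting $E$ would lower the cost, since $2\cdot3^{a-1}<3^a$. So $a(E^i)=a(E)$ for some $i$, and hence $m_i(E^i)=m_i(E)$. Replacing $p_i$ by a member of $[p,E^i]_i$ of this rank gives a member of $R$ that $g$ fits.

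By (7), a finite subset of $R$ covers $p$. By (6), $(q,E_q)$ is a condition extending $(p,E)$ for some $q\in R$. It freezes $r_k$ on a side where $r_k(q_i)=m_i(E)$.

Thus every $Y$-computable coloring has an infinite homogeneous set $G$ with $G\oplus Y$ tame. Running Section 6 with $\alpha_s=\omega$ gives Theorem 1 with $\Gamma$ omitted.
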